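# Sharp asymptotics of the IDS for Schrödinger operators with singular potentials and Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrated density of states $N(-E)$ as $E\to+\infty$, for a single-site potential $V$ that is unbounded below and a Gibbs point process of arbitrary activity. Let $g$ be the coupling at which $-\Delta+gV$ has ground state energy $-E$. For repulsive pair interactions, we identify $-\log N(-E)$ with a variational quantity of order $g^2$, up to a remainder of exact order $g\log g$. For finitely many power singularities we also determine the term of order $g\log g$. For one singularity, such as that of the screened Coulomb potential, we obtain a third term, which oscillates with $g$. For Poisson and weakly interacting processes we find the leading term for general $V$, closing the gap between the bounds of Klopp and Pastur.

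## 1. Introduction

Let $\omega\subset\mathbb R^d$ be a realization of a stationary point process, and let
$$H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{x\in\omega}\tau_xV,\qquad \tau_xV=V(\cdot-x).$$
The *integrated density of states* (IDS) is
$$N(E)=\lim_{L\to\infty}L^{-d}\,\mathbb E\,\#\{\text{eigenvalues of }H_{\omega,L}\text{ in }(-\infty,E]\},\tag{1.1}$$
where $H_{\omega,L}$ is the Dirichlet restriction to $(-L/2,L/2)^d$. By Dirichlet bracketing, the limit exists and equals the supremum over $L$. For an ergodic process it is the usual almost sure IDS [PF].

For bounded attractive $V$, the quantity $-\log N(-E)$ has order $E\log E$ in the Poisson case [P] and order $E^2$ for repulsive pair interactions [N1]. For singular $V$ the relevant scale is the coupling $g=g(E)$ defined by $\inf\sigma(-\Delta+gV)=-E$. In the Poisson case, Klopp and Pastur [KP] proved
$$(1-o(1))\,g\log g\le-\log N(-E)\le(1+d\alpha^*+o(1))\,g\log g.\tag{1.2}$$
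Here $g^{-\alpha^*}$ is the largest scale on which $V$ can be shifted without appreciably changing the energy of an approximate ground state. They found the leading term for particular classes of $V$. The general case is recorded as open in [N2].

Nakagawa [N2] extended (1.2) to weak interactions. His main theorem concerns a pair potential $\varphi\ge0$ that is bounded and bounded away from zero near the origin. It gives upper and lower bounds showing that $-\log N(-E)\asymp g^2$. He matches the constants when the attractive singularities of $V$ occupy a small set, and for certain sums of translates of one well. All these results assume a small activity.

We remove that assumption and sharpen the asymptotics in three ways. First, put
$$\mathcal E(\mu)=\frac12\iint\varphi(x-y)\,\mu(dx)\mu(dy),\qquad \mathcal I(E)=\inf\{\mathcal E(\mu)\mid \inf\sigma(-\Delta+V*\mu)\le-E\},\tag{1.3}$$
where $\mu$ ranges over finite nonnegative measures. For every $V$ allowed in the main theorem of [N2], Theorem 5.1 gives
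$$(1-o(1))\,g\log g\le-\log N(-E)-\mathcal I(E)\le Cg\log g .$$
It covers Strauss interactions, bounded radially non-increasing interactions, and Hölder continuous ones. The ratio $\log N(-E)/g^2$ need not converge (Example 5.3), so $\mathcal I(E)$ cannot in general be replaced by a constant times $g^2$.

Second, for power singularities we compute the remainder (Theorems 6.1 and 6.2). For example, take $d=3$, $V(x)=-e^{-|x|}/|x|$, and a Strauss process with $\varphi=a1_{B(0,R)}$ and activity $z$. Then
$$\log N(-E)=-2aE-\frac{11}2\sqrt E\log E+\Big(5-3a+\log\frac{\pi^3z^2}{32}+2\Pi(2\sqrt E)+o(1)\Big)\sqrt E,\tag{1.4}$$
where $\Pi$ is an explicit nonconstant function of period one.

Third, Theorem 4.1 replaces (1.2) by an asymptotic equality for general $V$. Neither bound in (1.2) need be attained.

The variational problems express the optimal fluctuation heuristic of the physics literature [LGP]. We use IMS localization, as in [KP, N2], but not periodic approximation. We do not determine the coefficient of $g\log g$ in the pairwise case for arbitrary $V$, and we do not treat unbounded $\varphi$.

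Section 2 recalls the necessary facts about Gibbs point processes, and Section 3 reduces the IDS to an integral over finite configurations. Sections 4 and 5 treat weak and pairwise interactions. Section 6 contains the higher-order terms.

## 2. Gibbs point process

### 2.1. Definition and notation

We identify a configuration with its counting measure and write $\omega_\Lambda=\omega\cap\Lambda$. The measure $\lambda$ on finite configurations is defined by
$$\int f\,d\lambda=\sum_{k\ge0}\frac1{k!}\int f(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .$$
The energy function $U(\omega)=\sum_{\eta\subset\omega}\Phi(\eta)$ always satisfies the following conditions from [N2].

- **(U1)** $\Phi$ is translation invariant, $\Phi(\emptyset)=0$, and $\Phi(\eta)=0$ if $\operatorname{diam}\eta>R$.
- **(U2)** For some $z>0$, the local energy, that is, the change in energy on adding one point, is at least $-\log z$.

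Let $P$ be the law of any stationary Gibbs point process for $U$; see [D] for existence. For bounded $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\gamma$ is $Z^{-1}e^{-U_{\Lambda,\gamma}}d\lambda$. Here $U_{\Lambda,\gamma}(\eta)$ is the sum of $\Phi$ over the subsets of $\eta\cup\gamma$ that meet $\eta$.

A *pairwise* energy function has the form
$$U(\eta)=\sum_{\{x,y\}\subset\eta}\varphi(x-y)-\#\eta\log z,$$
where $\varphi\ge0$ is even, Borel, and supported in the closed ball $B(0,R)$.

### 2.2. Properties

By (U2), $1\le Z\le e^{z|\Lambda|}$. Hence, for a set $A$ of configurations in $\Lambda$,
$$P(\omega_\Lambda\in A)\le\int_A\varrho\,d\lambda,\tag{2.1}$$
with $\varrho(\eta)=z^{\#\eta}$. In the pairwise case we may take $\varrho=e^{-U}$. If the configurations in $A$ stay at distance greater than $R$ from $\Lambda^c$, then
$$P(\omega_\Lambda\in A)\ge e^{-z|\Lambda|}\int_Ae^{-U}d\lambda.\tag{2.2}$$
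Finally, $P$ is stochastically dominated by the Poisson process of intensity $z$ [GK]. Consequently
$$\mathbb E\exp\sum_{x\in\omega}e^{-c|x|}<\infty\qquad(c>0).\tag{2.3}$$

## 3. Finite-volume approximation

Throughout, $V=V_1+V_2$ satisfies the following.

- **(V1)** $|V_1(x)|\le Ce^{-10c_0|x|}$ for some $c_0>0$.
- **(V2)** $V_2\in L^p$ has compact support, for some $p>\max\{2,d/2\}$.
- **(V3′)** $\operatorname{ess\,inf}V=-\infty$.

The energy $E$ is always large, and $C,c$ denote positive constants independent of $E$. Put $\theta=1-d/(2p)$, $p'=p/(p-1)$, and $\mathcal X=L^p+L^\infty$. We write $\|\cdot\|$ for the $L^2$ norm.

A *state* is a real $\psi\in H^1$ with $\|\psi\|_E^2:=\|\nabla\psi\|^2+E\|\psi\|^2=1$. The Gagliardo–Nirenberg inequality $\|f\|_{L^{2p'}}\le C\|\nabla f\|^{1-\theta}\|f\|^\theta$ gives, for every state,
$$\int|F|\psi^2\le CE^{-\theta}\|F\|_{\mathcal X}.\tag{3.1}$$
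Define the Birman–Schwinger quantity
$$\kappa_E(F)=\sup\Big\{-\int F\psi^2\ \Big|\ \psi\text{ a state}\Big\}.$$
Then $\inf\sigma(-\Delta+F)\le-E$ if and only if $\kappa_E(F)\ge1$. We use $\kappa_E$ only for $F$ in the closure of $L^p$ in $\mathcal X$. The form of such an $F$ is compact on $H^1$, so a positive supremum is attained at a nonnegative state.

In particular $g=1/\kappa_E(V)$. By (3.1) and (V3′),
$$cE^\theta\le g=o(E).$$
Set $W_\psi(x)=-\int(\tau_xV)\psi^2$, so that $\kappa_E(\mu):=\kappa_E(V*\mu)=\sup_\psi\int W_\psi\,d\mu$. We call $\mu$ *admissible* if $\kappa_E(\mu)\ge1$, and write $|\mu|$ for its mass. For $\|\psi\|_E,\|\phi\|_E\le1$, the definition of $g$ and the Gagliardo–Nirenberg inequality give
$$W_\psi\le1/g,\qquad |W_\psi-W_\phi|\le C\|\psi-\phi\|^\theta,\qquad |W_\psi(x+y)-W_\psi(x)|\le C|y|^\theta.\tag{3.2}$$

Let $Q$ be the open cube of diameter $r$ centered at the origin. We take $r=1$ unless a smaller fixed value is specified. A state is *local* if it belongs to $H^1_0(Q)$. There is $R_0$ such that local states satisfy
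$$|W_\psi(x)|\le CE^{-1}e^{-c_0|x|}\qquad(|x|\ge R_0).\tag{3.3}$$
Choose lattice translates $\chi_j$ of a function in $C_c^\infty(Q)$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C_0$. The IMS formula gives
$$\sum_j\|\chi_j\psi\|_E^2\le\|\psi\|_E^2+C_0\|\psi\|^2 .\tag{3.4}$$
Thus, if $\kappa_E(\mu)>0$, we may translate $\mu$ so that some local state satisfies
$$\int W_\psi\,d\mu\ge(1-2C_0/E)\,\kappa_E(\mu).\tag{3.5}$$

Put $C_1=2C_0+2$, $\ell=(\log E)^2$, and $D=B(0,\ell)$. Let $\mathcal A_E$ be the set of $\eta\subset D$ such that $\int W_\psi\,d\eta\ge1-C_1/E$ for some local state $\psi$.

**Proposition 3.1.**

**(a)** $N(-E)\le E^C\int_{\mathcal A_E}\varrho\,d\lambda+e^{-E^3}$.

**(b)** If $A$ consists of configurations $\eta\subset B(0,\ell/2)$ with $\kappa_E(\eta)\ge1+C_1/E$, then
$$N(-E)\ge e^{-C\ell^d}\int_Ae^{-U}d\lambda-e^{-E^3}.$$

*Proof.* Let $X=\sum_{x\in\omega}e^{-c_0|x|}$. On the event $X\le E^4$, (V1) gives $|V_{\omega\setminus D}|\le1$ on $B(0,0.7\ell)$.

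(a) The map $\psi\mapsto(\chi_j\psi)_j$ is an $L^2$ isometry. By (3.4), the min–max principle and stationarity, $N(-E)\le C\,\mathbb E\,n$, where $n$ counts the Dirichlet eigenvalues of $H_\omega$ on $Q$ not exceeding $-E+C_0$.

Since $\|V_\omega\|_{L^p(Q)}\le CX$, this operator is bounded below by $-\frac12\Delta-CX^{1/\theta}$. Hence $n\le C(1+X)^C$. By (2.3), the event $X>E^4$ contributes at most $e^{-E^3}$. On its complement, $n\le E^C$, and $n\ge1$ implies $\omega_D\in\mathcal A_E$. Now apply (2.1).

(b) Suppose $\omega_D=\eta\in A$ and $X\le E^4$. By (3.5), some state supported in a translate of $Q$ satisfies $-\int V_\eta\psi^2\ge1+1/E$. Since $|V_\eta|\le1$ outside $B(0,0.6\ell)$, that cube lies in $B(0,0.7\ell)$. Therefore $H_{\omega,2\ell}$ has an eigenvalue at most $-E$. Use (2.2), (2.3), and the fact that (1.1) is a supremum. ∎

The prefactors in the proposition are $e^{o(g)}$, and the terms $e^{-E^3}$ will always be negligible. We also record that, for fixed $A,C>0$,
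$$\sum_{k\ge Ag-1}\frac{(C|D|)^k}{k!}\le e^{-(A-o(1))g\log g}.\tag{3.6}$$

## 4. Weak interaction

Define
$$m_E(k)=\sup_{\psi\text{ local}}\big|\{x\mid kW_\psi(x)\ge1\}\big|,\qquad \mathcal K(E)=\inf_{k\ge g}k\log\frac{k}{m_E(k)}.$$
Thus $m_E(k)$ is the largest volume of positions $x$ for which a single local state has energy at most $-E$ for $-\Delta+k\tau_xV$.

By (3.2) and (3.3), $m_E(k)\le Ck/g$. By (3.2) and (3.5), $m_E(2g)\ge E^{-C}$. Hence
$$g\log g-Cg\le\mathcal K(E)\le Cg\log g .$$

The following is the weak interaction condition of [N2], in the case $\tilde\alpha=0$ of that paper.

- **(W₀)** For every $\alpha>0$, the energy of $n$ points in a cube of side $n^{-\alpha}$ is uniformly at most $o(n\log n)$.

**Theorem 4.1.** Under (U1) and (U2),
$$\log N(-E)\le-\mathcal K(E)+Cg\log\log g.$$
If (W₀) holds, then $\log N(-E)\sim-\mathcal K(E)$. If the local energy is bounded, as for a Poisson process, then
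$$\log N(-E)=-\mathcal K(E)+O(g\log\log g).$$

**Example 4.2 (Singularity of codimension $n$).** Write $x=(x',x'')\in\mathbb R^n\times\mathbb R^{d-n}$. Let $V=-|x'|^{-\nu}1_{B(0,1)}$, with $0<\nu<n/\max\{2,d/2\}$. Let $g_*$ be the coupling at which $-\Delta-g_*|x'|^{-\nu}$ on $\mathbb R^n$ has ground state energy $-1$.

Comparison with the uncut potential and the trial functions $u(\sqrt E\,x')\chi(x'')$ give $g\sim g_*E^{1-\nu/2}$. The same functions give $m_E((1+\varepsilon)g)\ge c_\varepsilon E^{-n/2}$.

For $k\le Cg$, the part of $V$ on $|x'|>LE^{-1/2}$ contributes at most $1/2$ to $kW_\psi$ if $L$ is large. Markov's inequality for the remaining part gives $m_E(k)\le CE^{-n/2}$. Therefore, under (W₀),
$$\log N(-E)\sim-\Big(1+\frac n{2-\nu}\Big)g\log g .$$
Averaging $V$ over shifts in $x'$ shows that $\alpha^*\ge1/(2-\nu)$. For $1\le n<d$, the answer thus lies strictly between the bounds (1.2).

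The difficulty in the upper bound is that the optimal state depends on the configuration. We show that a sparse random sample of the configuration already determines a nearly optimal state. The sampling step is borrowed from spectral sparsification [SS].

We use the matrix Bernstein inequality [T, Theorem 1.4] in the following form. If $Z_i$ are independent centered self-adjoint $n\times n$ matrices with $\|Z_i\|\le L$ and $\|\sum\mathbb EZ_i^2\|\le L$, then for $0<\varepsilon\le1$,
$$\operatorname{Prob}\Big(\Big\|\sum Z_i\Big\|\ge\varepsilon\Big)\le2ne^{-3\varepsilon^2/(8L)}.\tag{4.1}$$

**Lemma 4.3.** Let $\mathbb P$ be the Poisson law of intensity $z$ on $D$. Fix $A>0$ and put $\varepsilon=E^{-\theta/4}$. For every $t>0$,
$$\mathbb P(\eta\in\mathcal A_E,\ \#\eta\le Ag)\le2\sup_{\psi\text{ local}}\exp\Big(-t(1-C\varepsilon)+z\int_D(e^{tW_\psi}-1)_+\Big).$$

*Proof.* Let $\mathcal H$ be the span of the Dirichlet eigenfunctions of $-\Delta$ on $Q$ with eigenvalues at most $E^{6/\theta}$, equipped with $\|\cdot\|_E$. Its dimension is at most $E^C$. Let $B_x$ be the operator on $\mathcal H$ with quadratic form $g^{-1}\|\psi\|_E^2-W_\psi(x)$. By (3.1) and (3.2), $0\le B_x\le CE^{-\theta}$.

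Fix $\eta$ in the event and put $B=\sum_{x\in\eta}B_x$. Projecting a local state onto $\mathcal H$ changes $W_\psi$ by at most $CE^{-3}$, by (3.2). Hence
$$\min\sigma(B)\le\#\eta/g-1+C/E\le A .$$

Retain each point with probability $\varepsilon$, independently, to obtain $\eta'$. Put $B'=\varepsilon^{-1}\sum_{x\in\eta'}B_x$. Apply (4.1), with $L=CE^{-\theta}/\varepsilon$, to
$$Z_x=(\varepsilon^{-1}1_{\{x\in\eta'\}}-1)(1+B)^{-1/2}B_x(1+B)^{-1/2}.$$
Together with Markov's inequality, this shows that with probability at least $1/2$,
$$(1-\varepsilon)(1+B)\le1+B'\le(1+\varepsilon)(1+B),\qquad\#\eta'\le4A\varepsilon g .$$

Let $\psi'$ be a normalized lowest eigenvector of $B'$, chosen as a measurable function of $\eta'$. On the last event, its expectation in $B$ is at most $\min\sigma(B)+C\varepsilon$. So $\int W_{\psi'}d\eta\ge1-C\varepsilon$. Since $W_{\psi'}\le1/g$, it follows that
$$\sum_{x\in\eta\setminus\eta'}W_{\psi'}(x)\ge1-C\varepsilon .$$
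Under $\mathbb P$, the process $\eta\setminus\eta'$ is Poisson of intensity $(1-\varepsilon)z$ and is independent of $\eta'$. Condition on $\eta'$ and apply the exponential Chebyshev inequality. ∎

*Proof of Theorem 4.1.* For the upper bound, Proposition 3.1(a) and (3.6) reduce us to the event in Lemma 4.3, with $A$ large.

Put $w_0=(\log g)/(2\mathcal K)\ge c/g$ and $t=\mathcal K-Lg\log\log g$, where $L$ is a large constant. The definition of $\mathcal K$ gives $|\{W_\psi\ge w\}|\le w^{-1}e^{-\mathcal Kw}$ for $0<w\le1/g$. Therefore
$$\int_D(e^{tW_\psi}-1)_+\le|D|\sqrt g+\int_{w_0}^{1/g}\frac tw\,e^{-(\mathcal K-t)w}dw\le|D|\sqrt g+Ct(\log g)^{-cL}\le Cg .$$
Since $t\varepsilon=o(g)$, the upper bound follows.

For the lower bound, choose $k$ and a local state such that $S=\{kW_\psi\ge1\}$ satisfies $k\log(k/|S|)\le\mathcal K+1$. Then $g\le k\le Cg$, $|S|\ge E^{-C}$, and $S\subset B(0,R_0)$. Any configuration of $n=\lceil k\rceil+1$ points in $S$ has $\kappa_E\ge1+C_1/E$.

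If the local energy is bounded, then $U\le Cn$, and Proposition 3.1(b) gives
$$\log N(-E)\ge\log(|S|^n/n!)-Cg\ge-\mathcal K-Cg .$$
Under (W₀), intersect $S$ with a cube of side $n^{-\alpha}$ so as to retain volume at least $cn^{-d\alpha}|S|$. The additional loss is at most $(C\alpha+o(1))g\log g$. Let $\alpha\downarrow0$. ∎

## 5. Pairwise energy function

### 5.1. Main results

From now on, $U$ is pairwise and $z>0$ is arbitrary. We always assume the first of the following conditions.

- **(L)** $\varphi$ is bounded and continuous at $0$, and $a:=\varphi(0)>0$.
- **(R)** $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a bounded non-increasing function of $|x|$ and $\varphi_2$ is Hölder continuous.

Some regularity is needed for a formula involving (1.3). Changing $\varphi$ on a null set can change $\mathcal I$, but does not change the process.

**Theorem 5.1.** Assume (V1), (V2), (V3′) and (L).

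**(a)** We have $\mathcal I(E)\asymp g^2$ and
$$\log N(-E)\le-\mathcal I(E)-(1-o(1))\,g\log g .$$

**(b)** Under (R),
$$\log N(-E)\ge-\mathcal I(E)-Cg\log g.$$
If $\varphi_2$ in (R) is only uniformly continuous, we still have $\log N(-E)\sim-\mathcal I(E)$.

The variational problem simplifies in the situations considered in [N2].

**Proposition 5.2.**

**(a)** If $\varphi=a1_{B(0,R)}$, then for every $V$,
$$\mathcal I(E)=\frac a2\inf\Big\{\sum_jk_j^2\ \Big|\ \inf\sigma\Big(-\Delta+\sum_jk_j\tau_{x_j}V\Big)\le-E\Big\},$$
where the infimum is over finite families with $k_j>0$ and $|x_i-x_j|>R$ for $i\ne j$.

**(b)** Assume (R). Let $V=V_1+\sum_{i=1}^qb_i\tau_{y_i}V_3+V_4$, with $b_i>0$, distinct $y_i$, and compactly supported $V_3,V_4\in L^p$. Suppose that $V_3$ is essentially unbounded below, but bounded outside every neighborhood of $0$. Put $g_3=1/\kappa_E(V_3)$ and $\varphi_*(x)=\lim_{t\downarrow1}\varphi(tx)$.

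Along any sequence $E\to\infty$ on which $\kappa_E(\pm V_4)=o(1/g_3)$, we have $g\sim g_3/\max_ib_i$ and
$$\mathcal I(E)\sim\frac{g_3^2}2\min\Big\{\sum_{i,j}c_ic_j\varphi_*(y_i-y_j)\ \Big|\ c_i\ge0,\ \sum_ib_ic_i=1\Big\}.$$

Part (b) needs no compatibility condition between $\varphi$ and the points $y_i$. For a Strauss process and two wells at distance exactly $R$, a case excluded in [N2], it gives $\log N(-E)\sim-ag_3^2/(2b_1^2+2b_2^2)$.

**Example 5.3 (No limiting constant).** Take $\varphi=a1_{B(0,R)}$ and $V_3=-|x|^{-\nu}1_{B(0,R/4)}$, with $0<\nu<\min\{2,d/2\}$. Put $r_j=2^{-j^2}$, and let $\tilde V$ be the restriction of $V_3$ to the annuli $r_{2j+1}<|x|<r_{2j}$. Set $V=V_3+\tau_y\tilde V$ with $|y|=2R$, and $E_j=1/(r_jr_{j+1})$.

By scaling and (3.1), the part of $-|x|^{-\nu}$ outside $r_{j+1}<|x|<r_j$ has $\kappa_{E_j}=o(1/g_3)$. So Proposition 5.2(b) applies with two equal wells for even $j$, and with one well for odd $j$. Along these subsequences, $\log N(-E_j)/g(E_j)^2$ tends to $-a/4$ and $-a/2$ respectively.

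### 5.2. Proofs of the results in this section

Tile $\mathbb R^d$ by congruent cubes $K$, called cells, so small that $\varphi(x-y)\ge a/2$ for $x,y$ in one cell. Since $\varphi\ge0$,
$$\mathcal E(\mu+\mu')\ge\mathcal E(\mu)+\mathcal E(\mu'),\qquad\mathcal E(\mu)\ge\frac a4\sum_K\mu(K)^2.\tag{5.1}$$
The measure $g\delta_0$ is admissible. Conversely, (3.2), (3.3) and (3.5) show that a translate of any admissible measure has a cell of mass at least $cg$. Thus
$$cg^2\le\mathcal I\le ag^2/2 .$$

For a state $\psi$, write $s=\int W_\psi\,d\mu$ and define the *defect*
$$\mathcal D(\mu,\psi)=\mathcal E(\mu)-2\mathcal Is+\mathcal I .$$
If $s\le0$, then $\mathcal D\ge\mathcal I$. If $s>0$, then $\mu/s$ is admissible and
$$\mathcal D(\mu,\psi)=s^2\big(\mathcal E(\mu/s)-\mathcal I\big)+\mathcal I(s-1)^2,\tag{5.2}$$
with both terms nonnegative. In particular $\mathcal D\ge0$ always.

**Lemma 5.4.**

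**(a)** Given $\mu$, $\psi$ and a Borel set $T$, put $\overline W_K=\sup_{K\cap T}(W_\psi)_+$. One can delete from $\mu$ its restriction to some of the sets $K\cap T$ so that the remaining measure $\mu'$ satisfies
$$\mathcal D(\mu',\psi)+\frac a8\sum_{\rm deleted}\mu(K\cap T)^2\le\mathcal D(\mu,\psi),\qquad\mu'(T)\le Cg^2\sum_K\overline W_K .$$

**(b)** There is an admissible $\mu$ with $|\mu|\le Cg$ and $\mathcal E(\mu)\le\mathcal I+Cg$.

*Proof.* For (a), delete $K\cap T$ whenever $a\mu(K\cap T)>16\mathcal I\,\overline W_K$, and use (5.1).

For (b), start with an admissible $\mu$ such that $\mathcal E(\mu)\le\mathcal I+1$. By (3.5), after a translation, $\mathcal D(\mu,\psi)\le Cg$ for a local state. Apply (a) with $T=\mathbb R^d$. By (3.2) and (3.3), $|\mu'|\le Cg$. By (5.2), $s=\int W_\psi\,d\mu'$ tends to $1$, and $\mu'/s$ has the required properties. ∎

**Lemma 5.5.** Let $\mu$ be admissible, with $|\mu|\le Ag$. After translating $\mu$, there are a state $\psi$ and $k\le|\mu|+C$ points $x_i\in\operatorname{supp}\mu\cap B(0,\ell/3)$, not necessarily distinct, such that
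$$\sum_iW_\psi(x_i)\ge1+2/g,\qquad\sum_{i<j}\varphi(x_i-x_j)\le\mathcal E(\mu)+Cg .$$
Here $C$ depends on $A$.

*Proof.* Choose $\psi$ by (3.5), and restrict $\mu$ to $\{W_\psi\ge0\}\cap B(0,\ell/3)$. By (3.3), the integral of $W_\psi$ remains at least $1-C/E$. The mass is therefore at least $g/2$. Multiply by a number in $[1+4/g,1+6/g]$ to obtain a measure $\tilde\mu$ of integer mass $k$. Then $\int W_\psi\,d\tilde\mu\ge1+3/g$ and $\mathcal E(\tilde\mu)\le\mathcal E(\mu)+Cg$.

Split $\tilde\mu$ into probability measures $\mu_1,\dots,\mu_k$ along the quantiles of $W_\psi$, in increasing order. Sample $x_i$ independently from $\mu_i$. Almost surely $W_\psi(x_i)\ge\int W_\psi\,d\mu_{i-1}$ for $i\ge2$. Since $0\le W_\psi\le1/g$ on the support, this gives the first inequality. The expectation of $\sum_{i<j}\varphi(x_i-x_j)$ is at most $\mathcal E(\tilde\mu)$, so some sample satisfies the second. ∎

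*Proof of Theorem 5.1.* Put $\bar z=ze^{a/2}$. Then
$$e^{-U(\eta)}=\bar z^{\#\eta}e^{-\mathcal E(\eta)}.\tag{5.3}$$

(a) If $\eta\in\mathcal A_E$, then $\eta/(1-C_1/E)$ is admissible. Hence $\mathcal E(\eta)\ge\mathcal I-Cg$ and $\#\eta\ge g-1$. Apply Proposition 3.1(a) and (3.6).

(b) Apply Lemma 5.5 to the measure from Lemma 5.4(b). We must thicken the resulting points into a set of positive volume, although $\varphi_1$ may have jumps. We use the standard monotonicity of optimal assignments.

Let $\delta=E^{-\beta}$, with $\beta$ large. Let $Y$ be the set of $(y_i)\in B(0,\delta)^k$ satisfying
$$\langle x_i-x_j,y_i-y_j\rangle\ge0\qquad\text{for all }i,j .$$
Every element of $B(0,\delta)^k$ has a permutation in $Y$, namely one that maximizes $\sum\langle x_i,y_i\rangle$. Thus $|Y|\ge|B(0,\delta)|^k/k!$.

Moving each $x_i$ to $x_i+y_i$, with $(y_i)\in Y$, does not decrease any mutual distance. So it does not increase the $\varphi_1$ energy. For large $\beta$, it changes the $\varphi_2$ energy by at most $1$. By (3.2), it changes $\sum W_\psi(x_i)$ by at most $1/g$. Proposition 3.1(b) now gives
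$$\log N(-E)\ge-\mathcal I-Cg+\log\frac{|B(0,\delta)|^k}{(k!)^2}\ge-\mathcal I-Cg\log g .$$
If $\varphi_2$ is only uniformly continuous, its energy changes by $o(g^2)$. ∎

*Proof of Proposition 5.2.* (a) The inequality "$\le$" is immediate. For the converse, we use a weighted form of the Caro–Wei proof of Turán's theorem [AS]. Sums of squares over separated sets also appear in [N1], and Turán's theorem is used in [N2].

Let $\mu$ be admissible, and choose $W=(W_\psi)_+$ with $\int W\,d\mu\ge1$. Put $n(x)=\mu(B(x,R))$. Draw an infinite independent sample from $\mu/|\mu|$, and keep the points having no predecessor within distance $R$. Summing a geometric series and applying Cauchy–Schwarz gives
$$\mathbb E\sum_{x\text{ kept}}W(x)^2=\int\frac{W^2}n\,d\mu\ge\Big(\int n\,d\mu\Big)^{-1}=\frac a{2\mathcal E(\mu)} .$$
For a finite set of kept points with $\Sigma=\sum W(x_j)^2>0$, the weights $k_j=W(x_j)/\Sigma$ form an admissible measure with $\sum k_j^2=1/\Sigma$. This proves the claim.

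(b) Choose $r$ small compared with the distances $|y_i-y_j|$, and put $B_i=B(-y_i,r)$. Uniformly over local states,
$$g_3W_\psi(x)\le\sum_ib_i1_{B_i}(x)+o(1)e^{-c_0|x|}.\tag{5.4}$$
Conversely, (3.5) applied to $V_3$ yields a state with $-\int V_3\psi^2\sim1/g_3$, supported in a translate of $Q$. This cube lies in $B(0,2r)$, because $V_3$ is bounded away from the origin. Therefore $g_3W_\psi(-y_i)\to b_i$. With (5.4), this gives $g\sim g_3/\max b_i$.

By (3.2), also $g_3W_\psi(-ty_i)\to b_i$ for $t=1+E^{-2/\theta}$. Hence $(1+o(1))g_3\sum c_i\delta_{-ty_i}$ is admissible when $\sum b_ic_i=1$. This bounds $\mathcal I$ from above.

A near-minimizer $\mu$ has cell masses $O(g)$, by (5.1). After translation, (3.5) and (5.4) give $\sum b_i\mu(B_i)\ge(1-o(1))g_3$. Moreover,
$$\mathcal E(\mu)\ge\frac12\sum_{i,j}\mu(B_i)\mu(B_j)\inf_{B(y_i-y_j,2r)}\varphi .$$
Under (R), these infima tend to $\varphi_*(y_i-y_j)$ as $r\downarrow0$. ∎

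## 6. Improvement on the remainder

### 6.1. Main results

We consider finitely many power singularities, with arbitrary angular profiles.

- **(V4′)** $V$ is bounded outside every neighborhood of $\{y_1,\dots,y_q\}$, and
$$V(y_i+x)=v_i(x)+o(|x|^{-\nu})\quad(x\to0),\qquad v_i(x)=h_i(x/|x|)|x|^{-\nu}.$$
Here $0<\nu<\min\{2,d/2\}$, the $h_i$ are bounded and measurable, and some $h_i$ is negative on a set of positive measure.

Then $g\asymp E^{1-\nu/2}$. Define
$$\mathcal L=\log\big(g^{1+d/2}E^{d/2}\big)\sim\Big(1+\frac d2+\frac d{2-\nu}\Big)\log g,\qquad\mathcal J(E)=\inf_{\mu\text{ admissible}}\big(\mathcal E(\mu)+\mathcal L|\mu|\big).$$

**Theorem 6.1.** Assume (V4′) and (L). Suppose that either

- **(i)** $\varphi$ is Lipschitz, or
- **(ii)** $\nu\ge2/3$, and $\varphi$ is Lipschitz near each $y_i-y_j$, including $0$.

Then
$$\log N(-E)=-\mathcal J(E)+o(g\log g).$$

The cost $\mathcal L$ per point reflects clusters of width $(gE)^{-1/2}$. They are narrower by a factor $\sqrt g$ than the ground state. This accounts for the term $d/2$, which is absent in the Poisson case (Example 4.2 with $n=d$).

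For $q=1$, put $v_*=v_1/\kappa_1(v_1)$. The lowest eigenvalue of $-\Delta+v_*$ is $-1$. Let $u$ be its positive ground state, with $\|u\|_{H^1}=1$, and define
$$M_{ij}=\int\big(\nabla\partial_iu\cdot\nabla\partial_ju+(1+v_*)\,\partial_iu\,\partial_ju\big).$$
The matrix $M$ is positive definite, because each directional derivative of $u$ is nonzero and orthogonal to $u$. Set
$$c_*=\log z+\frac a2+1+\frac d2\log\frac{2\pi e}d-\frac12\log\det M,$$
$$\Pi(t)=\max_{k\in\mathbb Z,\ k>t}\Big(\frac d2\log(k-t)-a(k-t)\Big).$$
The function $\Pi$ is continuous and has period one. It is nonconstant, since it attains its maximum only on $\mathbb Z-d/(2a)$.

**Theorem 6.2.** Assume (V4′) with $q=1$ and $\nu>2/3$. Assume (L) and $|\varphi(x)-a|\le C|x|$. Then
$$\log N(-E)=-\frac a2g^2-g\mathcal L+\big(c_*+\Pi(g)+o(1)\big)g .\tag{6.1}$$

**Example 6.3 (Screened Coulomb potential).** Let $d=3$ and $V=-e^{-|x|}/|x|$. Then $v_*=-2/|x|$, $u\propto e^{-|x|}$, and $M=\frac23I$. The function $V+1/|x|$ is bounded and equals $1+O(|x|)$. Perturbing the hydrogen ground state gives $E=g^2/4-g+O(1)$. Hence $g=2\sqrt E+2+o(1)$, and (6.1) becomes (1.4).

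**Remark 6.4.** The threshold $2/3$ in Theorem 6.2 cannot be lowered. Take a Strauss process, $y_1=0$, and $V\le0$ with $V\le-c$ near a point $y$ such that $|y|>R$. For small $c'$ and $n=c'g^2/E$, testing with the ground state shows that $(g-c'ng/E)\delta_0+n\delta_{-y}$ is admissible. Thus $\mathcal I\le ag^2/2-cg^4/E^2$. If $\nu<2/3$, then $g^4/E^2\gg g\log g$, and Theorem 5.1(b) rules out (6.1).

### 6.2. Rescaling

Choose $p$ with $\max\{2,d/2,d/(\nu+1)\}<p<d/\nu$. We use the variable $\xi=\sqrt E\,x$ and put $v_E=gE^{-1}V(E^{-1/2}\cdot)$. States now have $H^1$ norm one, and $gW_\psi(x)$ becomes
$$w_\psi(\xi)=-\int(\tau_\xi v_E)\psi^2\le1 .$$
For a configuration with rescaled points $\xi_j$, we have $\kappa_E(\eta)=\kappa_1(g^{-1}\sum\tau_{\xi_j}v_E)$.

By (V4′), $E^{-\nu/2}V(E^{-1/2}\cdot)-\sum_i\tau_{\sqrt Ey_i}v_i\to0$ in $\mathcal X$. The bound (3.1) and a fixed trial function then show that $\gamma_E:=gE^{\nu/2-1}\asymp1$. Hence
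$$v_E-\gamma_E\sum_i\tau_{\sqrt Ey_i}v_i\to0\quad\text{in }\mathcal X.\tag{6.2}$$
If $q=1$ and $y_1=0$, then $v_E\to v_*$ in $\mathcal X$.

For $F$ in a bounded subset of $\mathcal X$, the Sobolev and Hölder inequalities give
$$\|F\psi\|\le\tfrac12\|(1-\Delta)\psi\|+C\|\psi\|.\tag{6.3}$$
They also give
$$\|\nabla^j(\psi\phi)\|_{L^1\cap L^{p'}}\le C\|\psi\|_{H^2}\|\phi\|_{H^j}\qquad(j=1,2).\tag{6.4}$$
A maximizer for $\kappa_1(F)$ solves $(1-\Delta+F/\kappa_1(F))\psi=0$. By (6.3), such maximizers are bounded in $H^2$ when $F$ is bounded in $\mathcal X$ and $\kappa_1(F)\ge1/2$. By (6.4), the corresponding $w_\psi$ are bounded in $C_b^2$. Moreover, $w_\psi\in C_b^2$ depends continuously on $(v_E,\psi)\in\mathcal X\times H^2$.

### 6.3. Proof of Theorem 6.1

**Lemma 6.5.** Fix $A,\varepsilon>0$. There are $J,c>0$ such that the following holds for large $E$. Let $\psi\ge0$, with $\|\psi\|_{H^1}=1$, solve $(1-\Delta+F)\psi=0$, where $\|F\|_{\mathcal X}\le A$. Then $G=\{w_\psi>\varepsilon\}$ can be partitioned into at most $J$ sets so that
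$$\big\|(\tau_{\xi'}v_E-\tau_\xi v_E)\psi-t(1-\Delta)\psi\big\|_{H^{-1}}\ge c|\xi'-\xi|\tag{6.5}$$
for all $t\in\mathbb R$ and all $\xi,\xi'$ in the same set.

*Proof.* The part of $v_i$ outside $1/L<|x|<L$ is small in $\mathcal X$ for large $L$. By (6.2), for each $\xi\in G$ there is therefore an $i$ with $v_i\ne0$ and
$$\|\psi\|_{L^2(B(\xi+\sqrt Ey_i,L))}\ge c,\tag{6.6}$$
where $L,c$ depend on $\varepsilon$. Since $\|\psi\|\le1$, a bounded number of unit balls covers $G$. It remains to prove (6.5) when $\xi\in G$ and $h=\xi'-\xi$ is sufficiently small.

Suppose this fails. Then there is a sequence with $E\to\infty$ and $0\ne h\to0$ along which the left side of (6.5) is $o(|h|)$. By (6.4), $\|(\tau_{\xi'}v_E-\tau_\xi v_E)\psi\|_{H^{-1}}\le C|h|$, so $t=O(|h|)$.

Translate the center in (6.6) to the origin and pass to a subsequence with $i$ fixed. We may assume that
$$h/|h|\to e,\qquad t/|h|\to t_0,\qquad\tau_\xi v_E\to\gamma v_i\ \text{ in }L^p_{\rm loc},\quad\gamma>0,$$
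and that $F\rightharpoonup F_0$ in $L^p_{\rm loc}$ and $\psi\rightharpoonup\psi_0$ in $H^2$. The function $\psi_0\ge0$ solves $(1-\Delta+F_0)\psi_0=0$ and is nonzero by (6.6). Since $p>\max\{2,d/2\}$, it is continuous and strictly positive, by Harnack's inequality [S, Section C.1].

Test against $\phi\in C_c^\infty$. The difference quotients of $\psi\phi$ are bounded in $L^{p'}$ by (6.4), so they converge weakly to $\partial_e(\psi_0\phi)$. We obtain
$$\gamma\int v_i\,\partial_e(\psi_0\phi)=-t_0\int F_0\psi_0\phi .$$
By (6.4), this extends to compactly supported $\phi\in H^1$. Taking $\phi=f/\psi_0$ with $f\in C_c^\infty$ shows that $\gamma\,\partial_ev_i=t_0F_0\in L^p_{\rm loc}$.

The distribution $\partial_ev_i$ is homogeneous of degree $-\nu-1$, and $p(\nu+1)>d$. So it vanishes. As $v_i$ decays at infinity, $v_i=0$, a contradiction. ∎

*Proof of the upper bound.* Lemma 5.4(b) gives $\mathcal J\le\mathcal I+Cg\log g$. By (5.3) and (3.6), with $A$ large, it suffices to integrate over those $\eta\in\mathcal A_E$ for which
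$$k=\#\eta\le Ag,\qquad\mathcal E(\eta)\le\mathcal I+Ag\log g .$$
Then $\mathcal D(\eta,\cdot)\le Cg\log g$ both for a local state and for the nonnegative maximizer $\psi$ of $\kappa_E(\eta)$.

Fix $\varepsilon>0$. Apply Lemma 5.4(a) first to the local state, with $T=\{|x|\ge R_0\}$, and then to $\psi$, with $T=\{|x|<R_0,\ W_\psi\le\varepsilon/g\}$. Only $C\ell^d$ cells meet $D$, so in each case the deleted mass is at most $C(\ell^dg\log g)^{1/2}=o(g)$. The remaining masses in $T$ are at most $Cg^2/E$ and $C\varepsilon g$ respectively. Hence all but $C\varepsilon g$ rescaled points lie in $G=\{w_\psi>\varepsilon\}$, with $C$ independent of $\varepsilon$.

Partition $G$ by Lemma 6.5. The parts containing fewer than $\varepsilon g/J$ points account for at most $\varepsilon g$ points. Let $S$ be the set of points in one of the other parts. Put
$$m=\#S,\qquad\sigma^2=m^{-2}\sum_{\xi,\xi'\in S}|\xi-\xi'|^2 .$$
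For $\xi\in S$, let $\eta_\xi$ be the measure obtained from $\eta$ by moving all points of $S$ to $\xi$. Averaging over $\xi$ preserves both $\int W_\psi\,d\eta$ and the interaction of $S$ with the other points. Since $|\varphi(x)-a|\le C|x|$,
$$\frac1m\sum_{\xi\in S}\mathcal D(\eta_\xi,\psi)\le Cg\log g+Cg^2E^{-1/2}\sigma.\tag{6.7}$$

Let $\beta_\xi=\kappa_E(\eta_\xi)-\int W_\psi\,d\eta_\xi$. The defect is nonnegative for every state, so $2\mathcal I\beta_\xi\le\mathcal D(\eta_\xi,\psi)$.

Let $F_\xi$ be the rescaled potential of $\eta_\xi$. The form of $\kappa_E(\eta_\xi)(1-\Delta)+F_\xi$ is nonnegative and uniformly bounded on $H^1$, and its value at $\psi$ is $\beta_\xi$. By Cauchy–Schwarz,
$$\big\|\kappa_E(\eta_\xi)(1-\Delta)\psi+F_\xi\psi\big\|_{H^{-1}}^2\le C\beta_\xi .$$
Now $F_{\xi'}-F_\xi=(m/g)(\tau_{\xi'}v_E-\tau_\xi v_E)$. Subtracting and using (6.5) gives $|\xi-\xi'|^2\le C_\varepsilon(\beta_\xi+\beta_{\xi'})$. With (6.7), this yields
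$$\sigma^2\le C_\varepsilon\big(g^{-1}\log g+E^{-1/2}\sigma\big),\qquad\text{hence}\qquad\sigma^2\le C_\varepsilon g^{-1}\log g .$$
By Chebyshev's inequality, all but $o(g)$ points of $S$ lie within $g^{-1/2}\log g$ of one point of $S$.

Return to the original variables and put $\delta=(gE)^{-1/2}$. All but $C\varepsilon g$ points of $\eta$ lie within $\delta\log g$ of one of $J$ points of $\eta$. The volume of such $k$-tuples is at most
$$k^J(J+1)^k|D|^k(C\delta\log g)^{d(k-C\varepsilon g-J)} .$$
After multiplication by $\bar z^k/k!$, this is at most $\exp(-k\mathcal L+(C\varepsilon+o(1))g\log g)$. Finally, $\eta/(1-C_1/E)$ is admissible, so $\mathcal E(\eta)+k\mathcal L\ge\mathcal J-Cg$. Sum over $k$ and let $\varepsilon\downarrow0$. ∎

*Proof of the lower bound.* Choose an admissible $\mu$ with $\mathcal E(\mu)+\mathcal L|\mu|\le\mathcal J+1$. Then $|\mu|\le Cg$ and $\mathcal E(\mu)\le\mathcal I+Cg\log g$.

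In case (ii), we first reduce the support of $\mu$. Take $r$ small and apply (3.5). Let $\mu'$ be the restriction of $\mu$ to $\bigcup_iB(-y_i,r)$, and let $\mu''=\mu-\mu'$. Outside these balls, $|W_\psi|\le CE^{-1}e^{-c_0|x|}$. By (5.1),
$$2\mathcal I\int W_\psi\,d\mu''\le Cg^2E^{-1}\mathcal E(\mu'')^{1/2}\le\mathcal E(\mu'')+Cg^4E^{-2}.$$
Since $\nu\ge2/3$, the last term is $O(g)$. Thus $\mathcal D(\mu',\psi)\le\mathcal E(\mu)-\mathcal I+Cg$. By (5.2), $s=\int W_\psi\,d\mu'=1+O(\sqrt{\log g/g})$. Replacing $\mu$ by $\mu'/s$ increases $\mathcal E(\mu)+\mathcal L|\mu|$ by at most $Cg$.

In both cases, take the points $x_i$ of Lemma 5.5, and let $\psi$ maximize $\sum W_\psi(x_i)$. By Section 6.2, $|\nabla^2W_\psi|\le CE/g$. Move each $x_i$ by $h_i\in B(0,c\delta)$, where $\delta=(gE)^{-1/2}$. By symmetry, at least half of these displacements satisfy $\sum\nabla W_\psi(x_i)\cdot h_i\ge0$. For these, if $c$ is small,
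$$\sum_iW_\psi(x_i+h_i)\ge1+2/g-Cc^2k\delta^2E/g\ge1+1/g .$$
The Lipschitz assumption bounds the change in pair energy by $Ck^2\delta=o(g)$. Proposition 3.1(b) gives
$$\log N(-E)\ge-\mathcal E(\mu)+\log(\delta^{dk}/k!)-Cg\ge-\mathcal J-Cg .\qquad∎$$

### 6.4. Proof of Theorem 6.2

We may assume $y_1=0$. Write $|\xi|_M^2=\langle M\xi,\xi\rangle$ and $w(\xi)=-\int(\tau_\xi v_*)u^2$. Then $w(0)=1$ and $w$ vanishes at infinity. By uniqueness of the ground state, $w(\xi)<1$ for $\xi\ne0$. Using $v_*u=\Delta u-u$ and integrating by parts, we find
$$-\partial_i\partial_jw(0)=\int v_*\,\partial_i\partial_j(u^2)=2M_{ij}.\tag{6.8}$$

**Lemma 6.6.** For every $\varepsilon\in(0,1/2)$ there is $\rho>0$ with the following property. Suppose $E\ge1/\rho$, $0\le s\le\rho k$, and $F=k^{-1}\sum_{i=1}^k\tau_{\xi_i}v_E$ satisfies $\kappa_1(F)\ge1-s/k$. Then, for some $\xi^*$,
$$\sum_i\min\{(1-\varepsilon)|\xi_i-\xi^*|_M^2,\ \rho\}\le s .$$

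*Proof.* Consider any sequence of such data with $E\to\infty$ and $s/k\to0$. Let $\psi\ge0$ maximize $\kappa_1(F)$. Then
$$\sum_i(1-w_\psi(\xi_i))\le s,\tag{6.9}$$
and every summand is nonnegative. Translate so that $w_\psi(0)\ge1-s/k$.

Since $v_E\to v_*$, the states $\psi$ form a maximizing sequence for $\kappa_1(v_*)$. Compactness of the form and uniqueness of $u$ give $\psi\to u$ in $H^1$. Hence $w_\psi\to w$ uniformly. By (6.9), $k^{-1}\sum\delta_{\xi_i}$ converges weakly to $\delta_0$, so $F\to v_*$ in $\mathcal X$.

Subtracting the equations for $\psi$ and $u$ and using (6.3), we get $\psi\to u$ in $H^2$. Thus $w_\psi\to w$ in $C_b^2$. Let $\xi^*$ maximize $w_\psi$. By (6.8), for some $c>0$ and all late terms of the sequence,
$$1-w_\psi(\xi)\ge w_\psi(\xi^*)-w_\psi(\xi)\ge\min\{(1-\varepsilon)|\xi-\xi^*|_M^2,\ c\}.$$
Together with (6.9), this excludes a sequence of counterexamples with $\rho\to0$. ∎

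The ellipsoid $\{(x_i)_{i\le n}\mid E\sum|x_i|_M^2\le S\}$ has volume
$$\mathcal V_n(S)=\frac{(\pi S/E)^{dn/2}}{(\det M)^{n/2}\,\Gamma(1+dn/2)} .$$
By Stirling's formula, uniformly for $k,n=g+O(\log g)$ and $c\le S\le C\log g$,
$$\log\frac{\bar z^k\mathcal V_n(S)}{k!}=-g\mathcal L+\Big(c_*+\frac d2\log S+o(1)\Big)g.\tag{6.10}$$

*Proof of the lower bound.* Let $k$ attain the maximum defining $\Pi(g)$. Then $s=k-g$ stays in a compact subset of $(0,\infty)$. Let $\psi\ge0$ maximize $\kappa_1(v_E)$. The function $w_\psi$ has its maximum $1$ at the origin, and $w_\psi\to w$ in $C_b^2$ as in Lemma 6.6.

Consider the ellipsoid $\sum_{i\le k}|\xi_i|_M^2\le(1-\varepsilon)^2s$. Under its uniform distribution, $\mathbb E|\xi_1|^4=O(k^{-2})$. So, outside a fraction $o(1)$ of its volume, all $|\xi_i|$ are below any fixed constant. There, by (6.8),
$$\sum_iw_\psi(\xi_i)\ge k-(1-\varepsilon)s=g+\varepsilon s\ge g(1+C_1/E).$$
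The energy satisfies
$$\mathcal E(\eta)\le\frac a2k^2+Ck\sqrt{k/E}=\frac a2g^2+ags+o(g).$$
Apply Proposition 3.1(b), (5.3) and (6.10), and let $\varepsilon\downarrow0$. ∎

*Proof of the upper bound.* Fix $\varepsilon<\min\{1,a\}/2$, take $\rho$ from Lemma 6.6, and choose $r\le c\varepsilon\rho$ with $c$ small. Split $\eta\in\mathcal A_E$ into $\eta'=\eta\cap B(0,r)$ and $\eta''=\eta\setminus\eta'$. For a sufficiently large constant $C_r$, put
$$k=\#\eta',\qquad b=C_r\frac gE\Big(1+\sum_{x\in\eta''}e^{-c_0|x|}\Big),\qquad s=k-g+b .$$
For $x\in\eta''$ we have $|\tau_xV|\le C_re^{-c_0|x|}$ on $Q$. Therefore $\kappa_E(\eta')\ge1-b/g=(k-s)/g$, and in particular $s\ge0$. By (5.1) and Cauchy–Schwarz,
$$\mathcal E(\eta'')\ge\Omega gb^2-C,\qquad\Omega=c_rE^2/g^3 .$$
Here $\Omega\to\infty$, because $\nu>2/3$.

By (5.3), configurations with $\mathcal E(\eta)>ag^2/2+Ag\log g$ are negligible if $A$ is large. For the others, $k\le(1+Cr)g$ and $b=o(\sqrt g)$. Hence $s\le\rho k$, and Lemma 6.6 applies to $\eta'$.

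Call a point *exceptional* if its summand in that lemma equals $\rho$. There are at most $s/\rho$ exceptional points, and the others satisfy $\sum|\xi_i-\xi^*|_M^2\le s/(1-\varepsilon)$. Consequently
$$\mathcal E(\eta')\ge\frac a2k^2-Ckrs/\rho-Ck\sqrt{ks/E}\ge\frac a2k^2-\varepsilon g(1+s).$$
Since $k^2\ge g^2+2g(s-b)$, we obtain
$$\mathcal E(\eta)\ge\frac a2g^2+g\big((a-\varepsilon)s-ab+\Omega b^2-\varepsilon\big)-C.\tag{6.11}$$
In particular $s,b\le C\log g$, and $k=g+O(\log g)$.

Now fix $\eta''$ and $k$, and integrate over $\eta'$. The labels and positions of the exceptional points contribute a factor $e^{O(\log^2g)}$. Round $\xi^*$ to a grid of mesh $1/E$, which leaves at most $E^C$ choices. Rounding changes the quadratic sum over the other points by $O(k/E)=o(1)$. These points therefore lie in an ellipsoid with $S=(s+\varepsilon)/(1-\varepsilon)$.

Summing over $k$ and integrating $\bar z^{\#\eta''}$ over $\eta''$ contribute a factor $e^{o(g)}$. Proposition 3.1(a), (6.10) and (6.11) give
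$$\frac{\log N(-E)+ag^2/2+g\mathcal L}{g}\le c_*+C\varepsilon+o(1)+\sup_{b,s}\Big(\frac d2\log(s+\varepsilon)-(a-\varepsilon)s+ab-\Omega b^2\Big),$$
where $b,s\ge0$ and $s+g-b\in\mathbb Z$.

The supremum over $b>\varepsilon$ tends to $-\infty$. For $b\le\varepsilon$, the number $s+\varepsilon$ is a positive element of $\mathbb Z-(g-b-\varepsilon)$. The expression is then at most $C\varepsilon$ plus the value of $\Pi$ at $g-b-\varepsilon$, computed with $a-\varepsilon$ in place of $a$. Since $\Pi$ is periodic in $t$ and jointly continuous in $(a,t)$, letting $\varepsilon\downarrow0$ proves (6.1). ∎
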